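\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{On the number of unions of large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Brightwell asked how many graphs on $n$ vertices are unions of $k$-cliques, and gave estimates for $\log n\ll k\ll n$ and for $k=n-o(n)$. We determine the logarithm of this number asymptotically when $k\sim cn$, for every $c\in(0,1)$. For $k\sim c\log_2n$ with $c>2$, we do the same for the logarithm of the probability that a random graph is such a union. In both ranges, graphs built around a single large clique account for the leading term.
\end{abstract}

\section{Introduction}

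Let $F(n,k)$ be the number of graphs on $[n]=\{1,\ldots,n\}$ in which every edge lies in a $k$-clique. Our main aim is to find the asymptotics of $\log F(n,k)$ when $k$ is proportional to $n$ (Theorem \ref{Tlin}). A second result (Theorem \ref{Tlog}) treats $k$ proportional to $\log n$. All logarithms are to base 2.

The problem of estimating $F(n,k)$ is due to Bollob\'as and Brightwell \cite{BB}. They obtained fairly tight bounds when $k=n-o(n)$, and when $k=o(n)$ with $k/\log n\to\infty$, and they showed that there is a phase transition at logarithmic $k$. Those two ranges leave out $k=\Theta(n)$ and $k=\Theta(\log n)$, and we know of no later work on either case.

For $k\sim cn$ there are two natural constructions. Each begins with a clique $A$ of size $an$, and joins each vertex outside $A$ to each vertex of $A$ with probability $p$. If $ap^2>c$, then any two outside vertices have $k$ common neighbors in $A$, so the graph outside $A$ may be arbitrary. If we ask only that $ap>c$, then the edges meeting $A$ are still covered, and we leave the outside empty. Write $h$ for the binary entropy function and $h^*(p)=h(\max\{p,1/2\})$. The two constructions lead to
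\begin{align*}
\beta_1(c)&=\max_{c\le a\le1}\left\{\tfrac12(1-a)^2+a(1-a)\,h^*\big(\sqrt{c/a}\big)\right\},\\
\beta_2(c)&=\max_{c\le a\le1}\ a(1-a)\,h^*(c/a).
\end{align*}
Set $\beta(c)=\max\{\beta_1(c),\beta_2(c)\}$.

\begin{thm}\label{Tlin}
If $k/n\to c\in(0,1)$, then $\log F(n,k)=(\beta(c)+o(1))n^2$.
\end{thm}

\noindent
Both constructions are needed. For $c\le1/4$ we have $\beta_2\le1/4<\beta_1$, while $\beta_2/\beta_1\to2$ as $c\to1$. Numerically, the two curves cross between $0.51$ and $0.52$.

For smaller $k$, the quantity of interest is the probability $F(n,k)2^{-\binom n2}$ that $G_{n,1/2}$ is a union of $k$-cliques. For $x\in(0,1/4]$ let
$$D(x)=x\log(4x)+(1-x)\log\big(4(1-x)/3\big).$$
This function decreases to $D(1/4)=0$. So for each $\lambda\in[0,1/2)$ there is a unique $\xi\in(0,1/4]$ with $D(\xi)=2\lambda\xi$, and we set
$$\zeta=\zeta(\lambda)=\frac1{2\xi^2}-\frac\lambda\xi .$$

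\begin{thm}\label{Tlog}
If $k=o(n)$ and $(\log n)/k\to\lambda\in[0,1/2)$, then
$$\log F(n,k)=\binom n2-(\zeta(\lambda)+o(1))k^2 .$$
\end{thm}

\noindent
For comparison, when $k\le(2-\eps)\log n$ almost every graph is a union of $k$-cliques. (This follows from the estimates for cliques in \cite{Bol}, applied in common neighborhoods.) As $\lambda$ increases to $1/2$, the ratio $\zeta/\lambda^2$ tends to a constant close to $173$. Thus the exponent, measured in units of $\log^2n$, jumps from $0$ to about $173$ as $k/\log n$ passes $2$.

Our contribution is the upper bounds. We claim no novelty for the constructions: as we recall, they and their crossing point already appear in \cite{BB}, whose full text we did not have at hand. The case $\lambda=0$ of Theorem \ref{Tlog}, where $\zeta=8$, lies in a range treated in \cite{BB}, and is included because it takes only a few extra lines.

We pass from counting to an entropy maximization by means of Szemer\'edi's Regularity Lemma \cite{Sz}. This step goes back to Erd\H{o}s, Frankl and R\"odl \cite{EFR}; see \cite{HJS} for a general treatment. The difficulty lies in the maximization, since different edges may be covered by very different cliques. To handle this we add the large cliques in decreasing order of size. A clique that brings few new vertices is harmless. A clique that brings many might seem to give too much freedom, but the edges from its new vertices to the old ones must also be covered, and Lemma \ref{ML1} shows that this has a definite cost.

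\medskip
Section \ref{Pre} collects some elementary facts. The three main lemmas are stated in Section \ref{MLs} and proved in Sections \ref{P1}--\ref{P3}. Theorems \ref{Tlin} and \ref{Tlog} are derived in Sections \ref{PTlin} and \ref{PTlog}.

\mn
{\em Usage.} We write $N(x)$ for the neighborhood of a vertex $x$, $N(x,y)$ for $N(x)\cap N(y)$, and $t^+$ for $\max\{t,0\}$. Asymptotic notation refers to $n\to\infty$, and implied constants may depend on any fixed parameters. ``W.h.p.'' means with probability $1-o(1)$.

\section{Preliminaries}\label{Pre}

If $q,q'>0$ and $q+q'\le1$, then $h(w)\le-w\log q-(1-w)\log q'$ for all $w\in[0,1]$. Since $2^{1/3}+2^{-4/9}<2$ and $2^{5/6}+2^{-9/4}<2$, this gives
\begin{align}
1-h(w)&\ge\tfrac13w-\tfrac49(1-w),\label{tan1}\\
1-h(w)&\ge\tfrac56w-\tfrac94(1-w).\label{tan2}
\end{align}

We will use the fact that $h^*(t)$ and $h^*(\sqrt t)$ are concave and nonincreasing on $[0,1]$. For the second of these, the derivative is $0$ on $[0,1/4]$. At $t=p^2>1/4$ it is $-\frac1{2p}\log\frac p{1-p}$, which decreases with $p$.

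Fix $c\in(0,1)$ and put $r=1-c$. For $\sigma\ge0$ and $a=c+\sigma$, let
$$f(\sigma)=a\,h^*\big(\sqrt{c/a}\big)-\sigma,\qquad g(\sigma)=a\,h^*(c/a)-\sigma .$$
With $b=1-a=r-\sigma$ we have $(r^2-\sigma^2)/2=b^2/2+b\sigma$, so
\begin{equation}\label{beta}
\beta(c)=\max_{0\le\sigma\le r}\left[\frac{r^2-\sigma^2}2+b\max\{f(\sigma),\,g(\sigma)-b/2\}\right].
\end{equation}

\begin{prop}\label{fg}
{\rm (a)} The functions $f$ and $g$ are concave and nondecreasing, vanish at $0$, and satisfy $f\le g\le\min\{c,2f\}$.

\mn
{\rm (b)} If $\sigma\le c/4$, then $f(\sigma)\ge4\sigma/3$. If $\sigma\ge2c/3$, then $f(\sigma)\ge0.6c$. If $c/4\le\sigma\le2c/3$, then
$$f(\sigma)\ge0.9\sigma\quad\mbox{and}\quad g(\sigma)\le2f(\sigma)-\sigma/4.$$

\noindent
{\rm (c)} We have $f(0.45t)\ge t/2$ for $0\le t\le c$, and $f'\ge1/2$ on $(0,0.45c]$.
\end{prop}

\begin{proof}
If $\phi$ is concave, then so is $a\mapsto a\phi(c/a)$. Thus $f$ and $g$ are concave. Both equal $c$ for $\sigma\ge3c$, so both are nondecreasing and at most $c$. Clearly $f(0)=g(0)=0$ and $f\le g$. Direct evaluation gives
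$$\frac{f(c/4)}c=0.358\ldots,\qquad\frac{f(0.45c)}c=0.502\ldots,\qquad\frac{f(2c/3)}c=0.616\ldots.$$
With concavity, these imply all the assertions in (b) and (c) that involve only $f$. (For the derivative, note that the chord from $0.45c$ to $2c/3$ has slope greater than $1/2$.)

It remains to compare $g$ with $2f$. For $\sigma\ge c$ we have $g\le c\le2f$. For $\sigma\le c$, let $p=\sqrt{c/a}$ and $q=(1-p)/(1+p)<1/3$. Take two independent Bernoulli$(p)$ variables, and compute their entropy by first asking whether both equal $1$. This gives
$$2h(p)=h(p^2)+(1-p^2)(h(q)+1-q),$$
that is, $2f(\sigma)-g(\sigma)=\sigma(h(q)-q)$. Now $h(q)-q$ is nonnegative and increasing on $[0,1/3]$. If $\sigma\ge c/4$, then $q>1/18$, so $h(q)-q>0.253$.
\end{proof}

Let $\Omega$ be a finite set and $W:\Omega^2\to[0,1]$ a symmetric function. A {\em $W$-clique} is a set $C\subseteq\Omega$ with $W\equiv1$ on $C\times C$, diagonal included. We use the Regularity Lemma in the following form.

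\begin{prop}\label{reg}
For each $\delta\in(0,1/8)$ there is an $M$ with the following property. Every graph $H$ with a sufficiently large number $\nu$ of vertices has an equipartition $V_1,\ldots,V_m$, with $m\le M$, and a symmetric $W:[m]^2\to[0,1]$, such that:

\mn
{\rm (a)} if $W(i,j)<1$, then $i\ne j$ and $(V_i,V_j)$ is $\delta$-regular of density $W(i,j)$;

\mn
{\rm (b)} at most $4\delta\nu^2$ full pairs are nonedges, where a pair of distinct vertices $x\in V_i$, $y\in V_j$ is called {\em full} if $W(i,j)=1$;

\mn
{\rm (c)} for each clique $K$ of $H$ there is a $W$-clique $C$ with $|K\sm\bigcup_{i\in C}V_i|\le\delta\nu$.
\end{prop}

\begin{proof}
By \cite{Sz} there is an equipartition with $1/\delta\le m\le M$ in which all but at most $\delta m^2$ pairs of parts are $\delta$-regular. Set $W(i,j)=1$ if $i=j$, if $(V_i,V_j)$ is irregular, or if its density is at least $1-\delta$. Otherwise let $W(i,j)$ be the density. This gives (a) and (b).

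For (c), take $C=\{i:|K\cap V_i|\ge\delta|V_i|\}$. A regular pair of parts indexed by $C$ has density at least $1-\delta$, since $K$ meets it in a large subpair of density $1$. So $C$ is a $W$-clique.
\end{proof}

\section{Main lemmas}\label{MLs}

A {\em pattern} is a finite set $\Omega$ with positive weights, together with a symmetric $W:\Omega^2\to[0,1]$. For subsets of $\Omega$ and $\Omega^2$ we use $|\cdot|$ for weight and product weight, and we write weighted sums as integrals.

Given $c\in(0,1)$, say that $(x,y)\in\Omega^2$ is {\em $c$-covered} if some $W$-clique $C$ satisfies
\begin{equation}\label{cover}
\int_CW(x,w)W(y,w)\,dw\ge c .
\end{equation}
Let $\eta(x,y)=h(W(x,y))$ if $(x,y)$ is $c$-covered, and $\eta(x,y)=0$ otherwise. Set
$$S=\tfrac12\iint\eta .$$
Our first two lemmas together say that $S\le\beta(c)$ whenever $|\Omega|=1$. We keep the notation $r,f,g$ of Section \ref{Pre}.

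\begin{lemma}\label{ML1}
If $|\Omega|=1$ and $S>0$, then there are $\sigma,\tau,\pi,\ell\ge0$ with
\begin{equation}\label{params}
\sigma+\tau+\pi=r,\qquad\ell\le\min\{\pi,c\},
\end{equation}
such that $S$ is at most
\begin{equation}\label{bound}
\frac{r^2-\sigma^2}2+\tau\max\{f(\sigma),\,g(\sigma)-\tau/2\}+\frac{\pi\ell}2-\ell\left(\frac\ell3-\frac{4\sigma}9\right)^+ .
\end{equation}
\end{lemma}

\begin{lemma}\label{ML2}
For all $\sigma,\tau,\pi,\ell\ge0$ satisfying \eqref{params}, the expression \eqref{bound} is at most $\beta(c)$.
\end{lemma}

The third lemma plays the corresponding role for Theorem \ref{Tlog}. Write $\omega(x)$ for the largest weight of a $W$-clique containing $x$. For $I\subseteq\Omega$ let
$$\Phi(I)=\tfrac12\,|\{(x,y)\in I^2:W(x,y)=1\}|-\lambda|I| .$$

\begin{lemma}\label{ML3}
Let $0<\lambda<1/2$. Suppose a pattern has $W(x,x)=1$ for all $x$ and satisfies
$$\int_\Omega D\big(\min\{1/4,1/\omega(x)\}\big)\,dx>2\lambda .$$
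Then $\Phi(I)\ge\zeta(\lambda)$ for some $I\subseteq\Omega$.
\end{lemma}

\section{Proof of Lemma \ref{ML1}}\label{P1}

Since $S>0$, there is a $W$-clique of weight at least $c$. List all such cliques as $C_0,\ldots,C_m$, in order of nonincreasing weight. Any clique satisfying \eqref{cover} is on this list. Write
$$|C_i|=c+\sigma_i,\qquad U_i=C_0\cup\cdots\cup C_i,\qquad u_i=|U_i| .$$
Let $U=U_m$, $u=u_m$ and $T=\Omega\sm U$, and set
$$\sigma=\sigma_0,\qquad\tau=|T|,\qquad\pi=u-u_0 .$$
Then $\sigma+\tau+\pi=r$. We abbreviate $f=f(\sigma)$ and $g=g(\sigma)$, and put $\bar\eta=1-\eta$, so that $\bar\eta\ge1-h(W)$.

\mn
{\em Pairs meeting $T$.}
Let $H(x)=\int_U\eta(x,w)\,dw$. Suppose $(x,y)$ is covered by a clique $C$ of weight $c+\sigma'$, where necessarily $\sigma'\le\sigma$. By \eqref{cover}, each of $W(x,\cdot)$ and $\frac12(W(x,\cdot)^2+W(y,\cdot)^2)$ has average at least $c/|C|$ on $C$. Jensen's inequality, applied to $h^*(t)$ and to $h^*(\sqrt t)$, therefore gives
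\begin{align*}
\int_C\bar\eta(x,w)\,dw&\ge c-g(\sigma')\ge c-g,\\
\int_C\big(\bar\eta(x,w)+\bar\eta(y,w)\big)\,dw&\ge2(c-f(\sigma'))\ge2(c-f).
\end{align*}
Since $C\subseteq U$, it follows that $H(x)\le u-c+g$ for every $x$. (If $x$ is in no covered pair, then $H(x)=0$.) It also follows that $H(x)+H(y)\le2(u-c+f)$ whenever $\eta(x,y)>0$. Hence for all $x,y$,
$$H(x)+H(y)+\tau\eta(x,y)\le2(u-c)+\tau+2\max\{f,g-\tau/2\}.$$
Integrating over $T^2$ and dividing by $2\tau$, we obtain
\begin{equation}\label{Tpart}
\int_TH+\tfrac12\iint_{T^2}\eta\le\int_u^1(t-c)\,dt+\tau\max\{f,g-\tau/2\}.
\end{equation}
(This is trivial if $\tau=0$.)

\mn
{\em Pairs inside $U$.}
For $i\ge1$ let
$$P_i=C_i\sm U_{i-1},\qquad R_i=U_{i-1}\sm C_i,\qquad\rho_i=|P_i| .$$
The rectangles $P_i\times R_i$ are disjoint. Let $Q$ be their union and $E=\iint_Q\bar\eta$. Since $\eta$ vanishes on each $C_i^2$, and $|R_i|=u_i-c-\sigma_i$, we have
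\begin{align}
\tfrac12\iint_{U^2}\eta&=\sum_{i\ge1}\rho_i(u_i-c-\sigma_i)-E\nonumber\\
&=\int_{u_0}^u(t-c)\,dt+\sum_{i\ge1}\rho_i(\rho_i/2-\sigma_i)-E.\label{Upart}
\end{align}
Let $\ell$ be the maximum of $0$ and the numbers $\rho_i-\sigma_i$ ($i\ge1$). As $\rho_i\le\min\{\pi,c+\sigma_i\}$, we have \eqref{params}. Adding \eqref{Tpart} and \eqref{Upart} gives
$$S\le\frac{r^2-\sigma^2}2+\tau\max\{f,g-\tau/2\}+\frac{\pi\ell}2-\frac12\sum_{i\ge1}\rho_i\sigma_i-E .$$

If $\ell=0$ we are done. Otherwise fix $i$ with $\rho_i-\sigma_i=\ell$, and write $P,R,\rho,s$ for $P_i,R_i,\rho_i,\sigma_i$. Since $\rho=\ell+s\ge\ell$ and $E\ge0$, it is enough to show
\begin{equation}\label{goal}
e:=\frac E\rho\ \ge\ \frac\ell3-\frac{4\sigma}9-\frac s2 .
\end{equation}

\mn
{\em Proof of \eqref{goal}.}
For $v\in\Omega$ and $z\in P$, let
$$d^+(v)=\int_{\{w:\,(w,v)\in Q\}}\bar\eta(w,v)\,dw,\qquad d^-(z)=\int_R\bar\eta(z,w)\,dw .$$
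Then $\int_Rd^+\le E$. Also $\int_P(d^-+d^+)\le E$, because the two terms integrate $\bar\eta$ over disjoint parts of $Q$. So we may fix $z\in P$ with
$$d^-(z)+d^+(z)\le e .$$
Let $Y=\{y\in R:\eta(z,y)>0\}$. We have $|R|=u_i-|C_i|\ge|C_0|+\rho-|C_i|\ge\rho$, and hence
\begin{equation}\label{Y}
|Y|\ge|R|-d^-(z)\ge\rho-e .
\end{equation}

Given $y\in Y$, choose a clique $C$ covering $(z,y)$. Set $q(w)=W(z,w)W(y,w)$ and $X=C\sm(C_i\cap U_{i-1})$. Since $|C_i\cap U_{i-1}|=c-\ell$, condition \eqref{cover} implies
\begin{equation}\label{q}
\int_Xq\ge\ell,\qquad\int_X(1-q)\le|C|-c .
\end{equation}
Both $W(z,w)$ and $W(y,w)$ are at least $q(w)$, and the right sides of \eqref{tan1} and \eqref{tan2} are increasing. So those right sides, evaluated at $q(w)$, are lower bounds for both $\bar\eta(z,w)$ and $\bar\eta(y,w)$.

Suppose first that $|C|>|C_i|$ for some $y\in Y$. Then $C$ precedes $C_i$ on our list, so $X\subseteq R$. By \eqref{tan1} and \eqref{q},
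$$e\ge d^-(z)\ge\ell/3-4\sigma/9,$$
which gives \eqref{goal}.

We may therefore assume that $|C|-c\le s$ for every $y\in Y$. Consider any $w\in X$.
\begin{itemize}
\item If $w\in R$, then $\bar\eta(z,w)$ is counted in $d^-(z)$.
\item If $w\in P$, then $\bar\eta(w,y)$ is counted in $d^+(y)$.
\item Otherwise $w\in P_j$ for some $j>i$. Since $\eta(z,y)>0$, we have $W(z,y)<1$, so $z$ and $y$ are not both in $C_j$. One of them, say $v$, is then in $R_j$, and $\bar\eta(w,v)$ is counted in $d^+(v)$.
\end{itemize}
So by \eqref{tan2} and \eqref{q}, $d^-(z)+d^+(z)+d^+(y)\ge\frac56\ell-\frac94s$, and thus
\begin{equation}\label{dy}
d^+(y)\ge\tfrac56\ell-\tfrac94s-e\qquad\mbox{for all }y\in Y.
\end{equation}

Now suppose \eqref{goal} fails. Since $\sigma\ge s$, we have
\begin{equation}\label{efail}
0\le e<\tfrac13\ell-\tfrac{17}{18}s ,
\end{equation}
and in particular $s<6\ell/17$. The right side of \eqref{Y} then exceeds $\frac23\ell+\frac{35}{18}s$, and that of \eqref{dy} exceeds $\frac12\ell-\frac43s$, which is positive. Therefore
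\begin{align*}
(\ell+s)e=E\ge\int_Yd^+&>\left(\tfrac23\ell+\tfrac{35}{18}s\right)\left(\tfrac12\ell-\tfrac43s\right)\\
&=(\ell+s)\left(\tfrac13\ell-\tfrac{17}{18}s\right)+s\left(\tfrac{25}{36}\ell-\tfrac{89}{54}s\right).
\end{align*}
The last term is nonnegative since $s<6\ell/17$, so this contradicts \eqref{efail}.\qed

\section{Proof of Lemma \ref{ML2}}\label{P2}

Write $f=f(\sigma)$, $g=g(\sigma)$ and $b=\tau+\pi$. Let
$$\Lambda=\tau\max\{f,g-\tau/2\}+\pi\ell/2-\ell(\ell/3-4\sigma/9)^+,$$
so that \eqref{bound} equals $(r^2-\sigma^2)/2+\Lambda$. In the first two cases below we show that $\Lambda\le b\max\{f,g-b/2\}$, which suffices by \eqref{beta}. In the third we use \eqref{beta} at a larger value of $\sigma$.

\mn
{\em Case 1: $b\le2f$.}
Since $\ell\le\pi$, we have $\Lambda\le\tau\max\{f,g-\tau/2\}+\pi^2/2$. Now $\tau f+\pi^2/2\le bf$, while
$$\tau(g-\tau/2)+\pi^2/2=\tau(g-b/2)+\pi b/2\le\tau(g-b/2)+\pi f .$$
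Both bounds are at most $b\max\{f,g-b/2\}$.

\mn
{\em Case 2: $\ell\le2f<b$.}
Let $d=g-f$, so that $0\le d\le f$ by Proposition \ref{fg}(a). Then
$$\Lambda=bf+\tau(d-\tau/2)^+-\Gamma,\quad\mbox{where}\quad\Gamma=\pi(f-\ell/2)+\ell(\ell/3-4\sigma/9)^+\ge0 .$$
It is enough to show that $\Gamma\ge\tau(d-\tau/2)$, and for this we may assume $\tau<2f$.

If $\pi\le f$, then $\ell\le\pi$ and $\pi>2f-\tau$ give
$$\Gamma\ge\pi(f-\pi/2)\ge\tau(f-\tau/2)\ge\tau(d-\tau/2).$$
So assume $\pi>f$. We will show that $\Gamma\ge d^2/2$, which is at least $\tau(d-\tau/2)$. If $\ell\le f$, then $\Gamma\ge f^2/2\ge d^2/2$. Otherwise $f<\ell\le2f$, and since $\pi\ge\ell$,
$$\Gamma\ge\gamma(\ell):=\ell(f-\ell/2)+\ell(\ell/3-4\sigma/9)^+ .$$
We now use Proposition \ref{fg}(b), distinguishing three possibilities.

\mn
(i) If $f\ge4\sigma/3$, then $\gamma(\ell)\ge\ell(4f-\ell)/6\ge f^2/2\ge d^2/2$.

\mn
(ii) If $\sigma\ge2c/3$, then $f\ge0.6c$. Since $\ell,g\le c$, both $\ell-f$ and $d$ are at most $c-f\le2f/3$. Hence
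$$2\gamma(\ell)\ge f^2-(\ell-f)^2\ge5f^2/9\ge d^2 .$$

\noindent
(iii) Otherwise $c/4<\sigma<2c/3$, and we have $0.9\sigma\le f<4\sigma/3$ and $d\le f-\sigma/4$. The function $\gamma$ is decreasing on $[f,4\sigma/3]$ and concave on $[4\sigma/3,2f]$. So
$$\gamma(\ell)\ge\min\{\gamma(4\sigma/3),\gamma(2f)\}=\tfrac43\min\{\sigma,f\}\left(f-\tfrac23\sigma\right)\ge1.2\,\sigma\left(f-\tfrac23\sigma\right).$$
Finally, $1.2(t-2/3)\ge(t-1/4)^2/2$ at $t=0.9$ and at $t=4/3$, hence also in between. Taking $t=f/\sigma$ gives $\gamma(\ell)\ge d^2/2$.

\mn
{\em Case 3: $\ell>2f$.}
Since $\ell\le c$, Proposition \ref{fg}(c) gives an $s$ with
$$\sigma<s\le0.45\ell\quad\mbox{and}\quad f(s)=\ell/2 .$$
Put $\theta=s-\sigma$. The bound on $f'$ in that proposition gives $f\le(\ell-\theta)/2$, so $g\le2f\le\ell-\theta$. Consequently
$$\tau\max\{f,g-\tau/2\}\le\frac{\tau\ell}2+\frac12\left(\frac\ell2-\theta\right)^2,$$
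and
$$\Lambda\le\frac{b\ell}2+\frac12\left(\frac\ell2-\theta\right)^2-\frac{\ell^2}3+\frac{4\sigma\ell}9 .$$
On the other hand $s\le\ell\le r$, so \eqref{beta} gives $\beta(c)\ge(r^2-s^2)/2+(b-\theta)\ell/2$. Thus \eqref{bound} exceeds $\beta(c)$ by at most
\begin{align*}
\frac{s^2-\sigma^2}2+\frac{\theta\ell}2+\frac12\left(\frac\ell2-\theta\right)^2-\frac{\ell^2}3+\frac{4\sigma\ell}9
&=\theta s+\frac{4\sigma\ell}9-\frac{5\ell^2}{24}\\
&\le0.45\,\ell(\theta+\sigma)-\frac{5\ell^2}{24}.
\end{align*}
This is negative, since $\theta+\sigma=s\le0.45\ell$ and $0.45^2<5/24$.\qed

\section{Proof of Lemma \ref{ML3}}\label{P3}

We first check that
$$\chi(t):=\frac{tD(t)}{1-2\lambda t}$$
is decreasing on $[\xi,1/4)$. Since $D(0.1)=0.104\ldots$ and $D(\xi)/\xi=2\lambda<1$, we have $\xi>0.1$. The function $-D'(t)=\log\frac{1-t}{3t}$ is convex on $(0,1/4]$ and vanishes at $1/4$, so $D(t)\le-\frac12(1/4-t)D'(t)$. Hence for $0.1\le t<1/4$,
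$$\frac{\chi'(t)}{\chi(t)}=\frac1t+\frac{2\lambda}{1-2\lambda t}+\frac{D'(t)}{D(t)}\le\frac1{t(1-t)}-\frac2{1/4-t}\le\frac{100}9-\frac{40}3<0 .$$

If some $W$-clique $C$ has weight at least $1/\xi$, then $\Phi(C)=|C|^2/2-\lambda|C|\ge\zeta$, and we are done. Otherwise let $I=\{x:\omega(x)>4\}$. For $x\in I$ we have $\xi<1/\omega(x)<1/4$, so
$$\frac{D(1/\omega(x))}{\omega(x)/2-\lambda}=2\chi(1/\omega(x))\le2\chi(\xi)=\frac{2\lambda}\zeta .$$
A heaviest $W$-clique containing a point of $I$ lies entirely in $I$. Therefore
$$\Phi(I)\ge\int_I\left(\frac{\omega(x)}2-\lambda\right)dx\ge\frac\zeta{2\lambda}\int_ID(1/\omega(x))\,dx\ge\zeta,$$
where the last step uses the hypothesis and $D(1/4)=0$.\qed

\section{Proof of Theorem \ref{Tlin}}\label{PTlin}

{\em Lower bound.}
Fix $a\in(c,1)$ and $p\in(\sqrt{c/a},1)$. Let $A$ be a clique on $\lceil an\rceil$ vertices. Independently include each pair with exactly one end in $A$ with probability $p$, and each pair outside $A$ with probability $1/2$. By Chernoff's inequality, w.h.p.\ any two vertices outside $A$ have at least $k$ common neighbors in $A$, and then every edge lies in a $k$-clique. By the law of large numbers, the graph obtained is w.h.p.\ one whose probability is
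$$2^{-\left((1-a)^2/2+a(1-a)h(p)+o(1)\right)n^2}.$$
Taking the supremum over $a$ and $p$ gives $\log F(n,k)\ge(\beta_1(c)-o(1))n^2$. The same argument, with $p\in(c/a,1)$ and no edges outside $A$, gives the bound with $\beta_2$.

\mn
{\em Upper bound.}
Fix a small $\delta>0$ and put $c'=c-6\sqrt\delta$. Let $G$ be a union of $k$-cliques on $[n]$, and apply Proposition \ref{reg} to $G$. Giving $i$ the weight $|V_i|/n$, we get a pattern on $[m]$ of total weight $1$. We claim that
\begin{equation}\label{covd}
\mbox{every $(i,j)$ with $\sqrt\delta\le W(i,j)<1$ is $c'$-covered.}
\end{equation}

To see this, choose $x\in V_i$ and $y\in V_j$ uniformly and independently, and fix $t\in[m]$. With probability at least $1-\delta$,
$$|N(x)\cap V_t|\le(W(i,t)+\delta)|V_t| .$$
Given $x$, with probability at least $1-\delta$,
$$|N(x,y)\cap V_t|\le W(j,t)|N(x)\cap V_t|+\delta|V_t| .$$
(Each assertion is trivial if the relevant value of $W$ is $1$, and otherwise follows from regularity.) It follows that
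$$\sum_t\big(|N(x,y)\cap V_t|-W(i,t)W(j,t)|V_t|\big)^+$$
has expectation at most $4\delta n$. Since $xy$ is an edge with probability at least $\sqrt\delta$, there is an edge $xy$ for which this sum is at most $4\sqrt\delta\,n$. Let $K$ be a $k$-clique containing that edge, and take $C$ as in Proposition \ref{reg}(c). Then
$$k-2\le\delta n+4\sqrt\delta\,n+\sum_{t\in C}W(i,t)W(j,t)|V_t| ,$$
which gives \eqref{covd} for large $n$.

By \eqref{covd} and Lemmas \ref{ML1} and \ref{ML2}, applied with $c'$ in place of $c$,
$$\tfrac12\iint h(W)\le\beta(c')+h(\sqrt\delta).$$
There are $2^{O(n)}$ possibilities for the partition and $W$. Given these, there are at most $2^{h(4\delta)n^2}$ ways to choose which full pairs are nonedges. For each $i<j$ with $W(i,j)<1$, there are at most $2^{h(W(i,j))|V_i||V_j|}$ ways to choose the edges between $V_i$ and $V_j$. Thus
$$\log F(n,k)\le\big(\beta(c')+h(\sqrt\delta)+h(4\delta)+o(1)\big)n^2 .$$
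Since $\beta$ is continuous, letting $\delta\to0$ completes the proof.\qed

\section{Proof of Theorem \ref{Tlog}}\label{PTlog}

Let $G=G_{n,1/2}$, and let $\mathcal F$ be the event that $G$ is a union of $k$-cliques. We must show that $\Pr(\mathcal F)=2^{-(\zeta+o(1))k^2}$. Recall that $\log n=(\lambda+o(1))k$.

\mn
{\em Lower bound.}
Fix $\eps>0$ and let $a=\lceil(1+\eps)k/\xi\rceil$. Condition on a given $a$-set $A$ being a clique. By Chernoff's inequality, two given vertices outside $A$ have fewer than $k$ common neighbors in $A$ with probability at most $2^{-aD(k/a)}$. This is $o(n^{-2})$, since $D(\xi/(1+\eps))>2\lambda\xi$. So $\mathcal F$ holds w.h.p. Moreover, the expected number of $a$-cliques other than $A$ is at most
$$\sum_{j\ge1}\big(an2^{-(a-1)/2}\big)^j=o(1).$$
The events ``$A$ is the only $a$-clique'' are disjoint, so
$$\Pr(\mathcal F)\ge(1-o(1))\binom na2^{-\binom a2}\ge2^{a\log n-a^2/2-o(k^2)} .$$
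Letting $\eps\to0$ gives the lower bound.

\mn
{\em Upper bound.}
Fix an integer $B$ with $(1/2-\lambda)B>\zeta$. Then fix a small $\eps>0$, put $\kappa=1-3\eps$, and choose $\delta>0$ small enough that
$$(h(4\delta)+4\delta)B^2\le\eps .$$
In particular $\delta B\le\eps$. Call $Z\subseteq[n]$ a {\em core} if $|Z|=Bk$ and every $k$-clique of $G$ has fewer than $\eps k$ vertices outside $Z$. We first show that
\begin{equation}\label{nocore}
\Pr(\mbox{$G$ has no core})\le2^{-\zeta k^2}\quad\mbox{for large $n$.}
\end{equation}

If there is no core, we can start from the empty set and repeatedly add a $k$-clique having at least $\eps k$ new vertices, until the union has size $z\in(Bk,(B+1)k]$. This takes $O(1)$ steps, so for a given $z$ there are at most $n^z2^{O(k)}$ possibilities for the sequence of cliques. Together the cliques have at least $z(k-1)/2$ edges. So the probability in \eqref{nocore} is at most
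$$\sum_zn^z\,2^{O(k)-z(k-1)/2}\le2^{-((1/2-\lambda)B-o(1))k^2},$$
which proves \eqref{nocore}.

For each $Z\subseteq[n]$ of size $Bk$, apply Proposition \ref{reg} to $G[Z]$, making the choices depend only on $G[Z]$. Give $i$ the weight $|V_i|/(\kappa k)$, and define $\omega$ and $\Phi$ for the resulting pattern as in Section \ref{MLs}. Say $Z$ is {\em heavy} if $\Phi(I)\ge\kappa^2\zeta$ for some $I$, and {\em light} otherwise. Then
\begin{equation}\label{heavy}
\Pr(\mbox{some $Z$ is heavy})\le2^{-(\kappa^4\zeta-3\eps B-\eps-o(1))k^2}.
\end{equation}
Indeed, suppose $\Phi(I)\ge\kappa^2\zeta$, and let $\bigcup_{i\in I}V_i$ have $y$ vertices and $L$ full pairs. Then $y\le Bk$ and
$$L-y\log n=\kappa^2k^2\Phi(I)-(1-\kappa)\lambda ky-o(k^2)\ge(\kappa^4\zeta-3\eps B-o(1))k^2 .$$
There are at most $n^y2^{O(k)}$ ways to choose this set, its partition and its full pairs. By Proposition \ref{reg}(b), all but at most $4\delta B^2k^2$ of the full pairs must be edges. By our choice of $\delta$, this has probability at most $2^{-L+\eps k^2}$. Summing gives \eqref{heavy}.

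Given $Z$, call a pair $u,v$ of vertices outside $Z$ {\em poor} if
$$|N(u,v)\cap V_i|\le|V_i|/\omega(i)\qquad\mbox{for all }i .$$
If $Z$ is a core, then no poor edge lies in a $k$-clique. For suppose $K$ were such a clique, and take $C$ as in Proposition \ref{reg}(c) for $K\cap Z$. For $i\in C$, the weight of $C$ is at most $\omega(i)$, so $K$ has at most $\kappa k$ vertices in $\bigcup_{i\in C}V_i$. Thus $|K|\le\eps k+\delta Bk+\kappa k<k$, a contradiction.

So if $\mathcal F$ holds, then either $G$ has no core, or some $Z$ is heavy, or some light $Z$ has no poor edge. We will show that for any fixed $Z$, and any value of $G[Z]$ that makes $Z$ light,
\begin{equation}\label{poor}
\Pr(\mbox{there is no poor edge}\mid G[Z])\le n^{-Bk}2^{-\zeta k^2}\quad\mbox{for large $n$.}
\end{equation}
The upper bound then follows by summing \eqref{poor} over $Z$, adding \eqref{nocore} and \eqref{heavy}, and letting $\eps\to0$. Note that there are at most $M$ parts, each of size $\Theta(k)$.

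\mn
{\em Proof of \eqref{poor} for $\lambda=0$.}
Here $\zeta=8$, so lightness gives $\omega(i)<4\kappa$ for all $i$. By Chernoff's inequality, a given pair fails to be poor with probability $2^{-\Omega(k)}$. These events are independent for disjoint pairs, and are independent of $G-Z$.

If $G-Z$ has no matching with at least $n/4$ edges, then it has an independent set of size at least $n/3$, which has probability $2^{-\Omega(n^2)}$. So the left side of \eqref{poor} is at most $2^{-\Omega(nk)}$. This suffices, since $k=o(n)$.

\mn
{\em Proof of \eqref{poor} for $\lambda>0$.}
Now $k=\Theta(\log n)$. Let $x_i=\min\{1/4,1/\omega(i)\}$. These numbers are bounded away from $0$, since $\omega(i)\le B/\kappa$. As $Z$ is light, Lemma \ref{ML3} gives
$$\sum_i|V_i|D(x_i)\le2\lambda\kappa k=(2\kappa+o(1))\log n .$$
Set $t_i=\lceil(1-x_i)|V_i|/3\rceil$ and $s_i=|V_i|-3t_i$, so that $0\le s_i\le x_i|V_i|$. For distinct $u,v\notin Z$, let $A_{uv}$ be the event that $uv$ is an edge and, for each $i$, the numbers of vertices of $V_i$ adjacent to both, to $u$ only, to $v$ only and to neither are $s_i,t_i,t_i,t_i$. On this event $uv$ is a poor edge. By Stirling's formula,
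$$q:=\Pr(A_{uv})=2^{-\sum_i|V_i|D(x_i)+o(k)}\ge n^{-2+6\eps-o(1)} .$$

Let $q_1$ be the probability that $u$ has exactly $s_i+t_i$ neighbors in each $V_i$. The event $A_{uv}$ requires this of both $u$ and $v$, so $q\le q_1^2$. By symmetry, $A_{uv}$ has conditional probability $q/q_1$ given any such value of $N(u)\cap Z$. Hence for distinct $u,v,w$,
$$\Pr(A_{uv}\cap A_{uw})=q^2/q_1\le q^{3/2}.$$
Events belonging to disjoint pairs are independent.

Now consider a set of $\nu=\lfloor n^{1-\eps}\rfloor$ vertices outside $Z$, and count its pairs for which $A_{uv}$ holds. This count has mean $\binom\nu2q\to\infty$ and variance at most $\nu^2q+\nu^3q^{3/2}=o(\nu^4q^2)$. So for large $n$ the set contains a poor edge with probability at least $1/2$. There are at least $n^\eps/2$ disjoint such sets, and they behave independently. The left side of \eqref{poor} is therefore at most $2^{-n^\eps/2}$, while the right side is $2^{-O(\log^2n)}$.\qed

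\end{document}
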